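\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The minimum number of monotone triples in a word}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(s,k)$ be the asymptotic minimum density of monotone $k$-subwords in words over an ordered alphabet of size $s$. Yuster determined $f(2,3)$ and $f(3,3)$, and conjectured that words of a certain folded form attain $f(s,3)$ for every $s$. We prove this conjecture and express $f(s,3)$ through a two-term recurrence. We deduce it from an exact result: for every multiset of letters, we determine the minimum number of monotone triples over all of its arrangements. This extends a theorem of Myers on permutations. Finally, we find the leading constant in the rate of convergence in both cases where the limit is known: $f(s,3)=\frac14+(3-\frac{4\sqrt2}{3})\frac1s+O(s^{-2})$ and $f(s,4)=\frac1{27}+(\frac43+o(1))\frac1s$.
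\end{abstract}

\section{Introduction}

We consider words $w=w_1\cdots w_n$ over $\Sigma_s=\{0,\ldots,s-1\}$. A \emph{$k$-subword} is a subsequence of length $k$, and it is \emph{monotone} if it is non-decreasing or non-increasing. Write $m(k,w)$ for the number of monotone $k$-subwords of $w$. Let $f(s,k,n)$ be the least value of $m(k,w)/\binom nk$ over $w\in(\Sigma_s)^n$. By averaging, this is non-decreasing in $n$, and we denote its limit by $f(s,k)$. The corresponding limit for permutations is denoted by $g(k)$.

The permutation problem is a counting version of the Erd\H{o}s--Szekeres theorem \cite{ES}. Myers \cite{Myers} conjectured that $g(k)=(k-1)^{1-k}$. For $k=3$ he used Goodman's formula \cite{Goodman} to show that the exact minimum is $\binom{\lfloor n/2\rfloor}{3}+\binom{\lceil n/2\rceil}{3}$, and he described the extremal permutations. Balogh, Hu, Lidick\'y, Pikhurko, Udvari and Volec \cite{BHL} proved that $g(4)=\frac1{27}$. The conjecture is open for $k\ge5$.

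Bounded alphabets were studied by Yuster \cite{Yuster}, who proved that $f(2,k)=k/2^{k-1}$ and $f(3,3)=2-\sqrt2$. For $k=3$ and general $s$ he proposed the following construction. A \emph{folded} word is a palindrome which, read from an end to the center, consists of $\lceil s/2\rceil$ blocks. The first block alternates between the two middle letters of $\Sigma_s$; for odd $s$ it just repeats the middle letter. Each later block alternates between the next smaller and the next larger letter, so the last block alternates between $0$ and $s-1$. If the blocks before the last have lengths $\lfloor x_1n\rfloor,\lfloor x_2n\rfloor,\ldots$, then the density of monotone triples tends to a polynomial $h_s(x_1,\ldots,x_{\lfloor(s-1)/2\rfloor})$. Let $q(s)$ be the minimum of $h_s$ subject to $x_i\ge0$ and $\sum x_i\le\frac12$. Yuster conjectured that $f(s,3)=q(s)$ for all $s$, and he obtained flag algebra lower bounds within $10^{-3}$ of $q(s)$ for $s=4,5,6$. Our first theorem proves the conjecture and evaluates $q(s)$.

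\begin{theorem}\label{t:main}
Let $s\ge2$ and $p=\lfloor s/2\rfloor$. There is a unique sequence $\frac12\le V_0<V_1<\cdots<V_p=1$ such that
\begin{equation}\label{e:rec}
V_{i+1}=\frac{3V_i^2-V_{i-1}^2}{2V_i}\qquad(1\le i<p),
\end{equation}
and such that $V_0=\frac12$ if $s$ is even, while $V_1=V_0+1-\frac1{2V_0}$ if $s$ is odd. We have
$$
f(s,3)=q(s)=\begin{cases}
\frac32-\frac12V_1-V_{p-1}^2&\text{if $s$ is even,}\\[2pt]
1+(1-V_0)^2-V_{p-1}^2&\text{if $s$ is odd.}
\end{cases}
$$
Moreover, along any asymptotically optimal sequence of words, the letter frequencies converge to the lengths of the $s$ intervals into which the points $\pm(V_i-\frac12)$ divide $[-\frac12,\frac12]$.
\end{theorem}

For example, $f(4,3)=(37-7\sqrt7)/36$. Table \ref{table} lists the first new values.

\begin{table}[ht]
\centering
\begin{tabular}{c||c|c|c|c}
$s$&$4$&$5$&$6$&$7$\\ \hline
lower bound in \cite{Yuster}&$0.5123\ldots$&$0.4604\ldots$&$0.4280\ldots$&\\ \hline
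$f(s,3)$&$0.5133\ldots$&$0.4610\ldots$&$0.4288\ldots$&$0.4033\ldots$
\end{tabular}
\caption{The values of $f(s,3)$. The last row agrees with the upper bounds computed in \cite{Yuster}.}
\label{table}
\end{table}

Theorem \ref{t:main} is derived from an exact result in which the number of occurrences of each letter is prescribed. Fix a multiset of size $n$ in which the letter $a$ has multiplicity $n_a$. We use the self-explanatory notation $n_{<a}$, $n_{\ge a}$ and so on, and put $\delta_a=|n_{<a}-n_{>a}|$. Let $N=\lfloor n/2\rfloor$, and list the entries of the multiset as $\omega_{-N}\le\cdots\le\omega_N$, where the index $0$ is skipped if $n$ is even. With $x_+=\max(x,0)$ and $\lambda(\delta,z)=\delta^2-(\delta-z)_+^2$, define
\begin{align*}
K&=2\binom n3+\sum_a\left(6\binom{n_a}3+(n-n_a)\left(4\left\lfloor\frac{(n_a-1)^2}4\right\rfloor-n_a\right)\right),\\
\Lambda&=\sum_a\sum_{t=1}^{n_a}\lambda\big(\delta_a,|n_a+1-2t|\big).
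\end{align*}
If $n$ is even, let $P$ be twice the number of $j\in[N]$ with $\omega_{-j}\ne\omega_j$. If $n$ is odd, let $P$ be four times the number of $j\in[N]$ for which an odd number of entries have values strictly between $\omega_{-j}$ and $\omega_j$.

\begin{theorem}\label{t:exact}
For every multiset, the minimum of $m(3,w)$ over all its arrangements $w$ is $\frac18(K+\Lambda+P)$.
\end{theorem}

The proof gives an explicit optimal arrangement. When all multiplicities equal $1$ we recover the formula of Myers. Minimizing over the multiplicities gives $f(s,3,n)$ exactly for all $s$ and $n$.

Finally, we turn to large alphabets. It is proved in \cite{Yuster} that $f(s,k)-g(k)=\Theta(1/s)$ for fixed $k\ge3$. We determine the constant for both values of $k$ for which $g(k)$ is known.

\begin{theorem}\label{t:rate}
As $s\to\infty$,
$$
f(s,3)=\frac14+\Big(3-\frac{4\sqrt2}3\Big)\frac1s+O\Big(\frac1{s^2}\Big)
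\qquad\text{and}\qquad
f(s,4)=\frac1{27}+\frac{4}{3s}+o\Big(\frac1s\Big).
$$
\end{theorem}

The second formula relies on the stability theorem of \cite{BHL}. For $k\ge5$ we obtain the constant only under a stability form of Myers' conjecture (Proposition \ref{p:k}). We do not determine $f(s,k)$ exactly for any pair with $s\ge3$ and $k\ge4$.

In Section \ref{s:count} we write $m(3,w)$ as a constant plus a sum of nonnegative terms, one for each position. Section \ref{s:exact} uses this to prove Theorem \ref{t:exact}. In Section \ref{s:alphabet} we optimize the multiplicities and prove Theorem \ref{t:main}. Section \ref{s:rate} contains the proof of Theorem \ref{t:rate}.

\section{Counting monotone triples}\label{s:count}

Let $w$ be an arrangement of our multiset. We attach several parameters to a position $i$, where $w_i=a$. Suppose that $a$ occurs $L$ times before $i$ and $R$ times after $i$. The \emph{home} of $i$ is the left end of $w$ if $L<R$ and the right end if $L>R$. If $L=R$, either end may be chosen. Put
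$$
t_i=\min(L,R)+1,\qquad z_i=|L-R|=n_a+1-2t_i .
$$
Thus $i$ is the $t_i$-th occurrence of $a$ counted from its home.

If $n_{>a}\le n_{<a}$, call the letters larger than $a$ \emph{minor} for $a$ and the smaller letters \emph{major}. Otherwise exchange the two names. Let $X_i$ and $Y_i$ be the numbers of major and minor entries, respectively, that lie between $i$ and its home. Counted from its home, $i$ is then position number
$$
d_i=t_i+X_i+Y_i .
$$

The next lemma is a version of Goodman's formula \cite{Goodman} that allows ties. The correction for the ties is distributed among the positions so that each term can be minimized separately.

\begin{lemma}\label{l:identity}
$\displaystyle 8\,m(3,w)=K+\sum_{i=1}^n\Big((2X_i-2Y_i-\delta_{w_i})^2+4z_i(X_i+Y_i)\Big)$.
\end{lemma}

\begin{proof}
Let $\sigma_{ij}=\sgn(i-j)\sgn(w_i-w_j)$ and $D_i=\sum_j\sigma_{ij}$. Splitting the major and the minor entries according to their side of $i$ shows that $D_i=\pm(2X_i-2Y_i-\delta_{w_i})$. For a triple of positions $T=\{h,i,j\}$ put $S(T)=\sigma_{hi}\sigma_{hj}+\sigma_{hi}\sigma_{ij}+\sigma_{hj}\sigma_{ij}$. Then
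$$
\sum_iD_i^2=\sum_an_a(n-n_a)+2\sum_TS(T).
$$
If $T$ is not monotone, then $S(T)=-1$. If $T$ is monotone, then $S(T)$ is $3$, $1$ or $0$ according as $T$ carries three, two or one distinct letters. Let $B$ be the number of monotone triples with exactly two distinct letters. We obtain
$$
4\,m(3,w)=\binom n3+\sum_TS(T)+2B+3\sum_a\binom{n_a}3 .
$$

To compute $B$, fix a letter $a$ and a position $j$ with $w_j\ne a$. Let $j$ have $L$ occurrences of $a$ on one side and $n_a-L\ge L$ on the other. The number of monotone triples formed by $j$ and two occurrences of $a$ is
$$
\binom{n_a}2-L(n_a-L)=\left\lfloor\frac{(n_a-1)^2}4\right\rfloor+\sum_{t=L+1}^{\lfloor n_a/2\rfloor}(n_a+1-2t).
$$
The last sum is the sum of $z_i$ over those occurrences $i$ of $a$ for which $j$ lies between $i$ and its home. Hence
$$
B=\sum_a(n-n_a)\left\lfloor\frac{(n_a-1)^2}4\right\rfloor+\sum_iz_i(X_i+Y_i).
$$
Substituting for $B$ and $\sum_TS(T)$ proves the lemma.
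\end{proof}

When a position $i$ is understood, we write $\delta$ for $\delta_{w_i}$ and drop the subscript $i$. Define the \emph{target} $e$ and the \emph{excess} $E$ of the position by
$$
e=t+\tfrac12(\delta-z)_+,\qquad E=(2X-2Y-\delta)^2+4z(X+Y)-\lambda(\delta,z).
$$
Lemma \ref{l:identity} becomes
\begin{equation}\label{e:excess}
8\,m(3,w)=K+\Lambda+\sum_iE_i ,
\end{equation}
and expanding the squares shows that
\begin{equation}\label{e:E}
E=\begin{cases}
4(d-2Y-e)^2+8zY&\text{if }\delta\ge z,\\
4(X-Y)^2+4(z-\delta)X+4(z+\delta)Y&\text{if }\delta\le z.
\end{cases}
\end{equation}
In particular $E\ge0$. We shall use two further facts. First, $\delta-z\equiv n+1\pmod2$. Second, the multiset of pairs $(w_i,t_i)$ is the same for all arrangements, and hence so is the multiset of triples $(\delta_{w_i},z_i,e_i)$.

\section{Exact results}\label{s:exact}

By \eqref{e:excess}, Theorem \ref{t:exact} says that the least possible total excess is $P$. We first describe an arrangement $W$, and then prove its optimality separately for even and odd $n$.

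\subsection{The construction}

The \emph{level} of position $i$ is $\ell_i=\min(i,n+1-i)$.

If $n$ is even, then for each $j\in[N]$ put $\omega_j$ and $\omega_{-j}$ on level $j$. The entry $\omega_j$ goes on the left for odd $j$ and on the right for even $j$.

If $n$ is odd, put $\omega_0$ in the first position. For each $j\in[N]$ put the pair $\omega_j,\omega_{-j}$ on levels $j$ and $j+1$, both on the right for odd $j$ and both on the left for even $j$. The order within each pair will be fixed in Subsection \ref{s:odd}, and nothing before that depends on it.

In both cases the positive indices alternate between the two sides, as do the negative ones. On each side, the absolute value of the index does not decrease as we move towards the center.

Let $\alpha$ be the largest $j\in[N]$ with $\omega_{-j}=\omega_j$, or $0$ if there is none. The entries $\omega_j$ with $|j|\le\alpha$ form the \emph{core}. They are all equal, and they fill a prefix and a suffix of $W$ whose lengths differ by at most one. Let $\varepsilon\in\{0,1\}$ be the parity of $n$. If $n$ is odd and one of $\omega_{\pm(\alpha+1)}$ equals the core letter, we call this entry \emph{exceptional}. At most one entry is exceptional.

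\begin{lemma}\label{l:W}
In $W$ every entry may take as its home the end on whose side it was placed. With this choice, every entry has $Y=0$ and $d=\ell$. Furthermore:
\begin{enumerate}
\item[(a)] Core entries have $\delta\le z$, $e=\ell$ and $E=0$.
\item[(b)] The exceptional entry has $\delta=z$ and $e=\alpha+1$.
\item[(c)] For each letter, the indices of its remaining entries have the same sign, and their absolute values are consecutive integers $r+1,r+2,\ldots$\,. For $u\ge1$, the entries corresponding to $r+2u-1$ and $r+2u$ (whichever exist) have the same value of $t$, have $\delta>z$, and have target $r+2u-\frac{1-\varepsilon}2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a letter $a$ with $n_{>a}\le n_{<a}$, the other case being symmetric. Its entries outside the core have consecutive positive indices. The occurrences of $a$ are split between the two sides as evenly as possible, which justifies the choice of homes and gives $d=\ell$. Minor entries have larger indices than all entries equal to $a$, so $Y=0$.

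Suppose that $a$ is not the core letter, and let its indices be $r+1,\ldots,r+n_a$. Then $\delta_a=2r+n_a+\varepsilon$. The indices $r+2u-1$ and $r+2u$ have $t=u$, so $\delta-z=2r+2u-1+\varepsilon$. This gives (c).

Suppose that $a$ is the core letter, with indices from $-\alpha$ to $\beta\ge\alpha$. Then $\delta_a=\beta-\alpha$ and $n_a=\alpha+\beta+\varepsilon$. With $r=\alpha+\varepsilon$ we have
$$
\delta-z=2(t-r)-1+\varepsilon .
$$
Core entries have $t=\ell\le r$ and $X=Y=0$, which gives (a) by \eqref{e:E}. The exceptional entry has $t=r=\alpha+1$, which gives (b). The indices $r+2u-1$ and $r+2u$ have $t=r+u$, which gives (c).
\end{proof}

By \eqref{e:E}, every entry of $W$ outside the core has excess $4(\ell-e)^2$.

\subsection{Even length}

\begin{proof}[Proof of Theorem \ref{t:exact} for even $n$]
By Lemma \ref{l:W}, exactly $2(N-\alpha)=P$ positions of $W$ have $\delta>z$. The same is therefore true in every arrangement. At such a position $\delta-z$ is odd, so $e$ is half an odd integer and $E\ge1$ by \eqref{e:E}. Thus the total excess is always at least $P$. In $W$, each of these positions has $|\ell-e|=\frac12$ by (c), and all other positions have excess $0$. Hence the total excess of $W$ is $P$.
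\end{proof}

\subsection{Odd length}\label{s:odd}

For odd $n$ the targets are integers. Each excess could vanish on its own, but the targets need not fit into the available levels.

By Lemma \ref{l:W}, the target of $\omega_0$ in $W$ is $1$, and for $j\in[N]$ the targets of $\omega_j$ and $\omega_{-j}$ lie in $\{j,j+1\}$. Let $c_j\in\{0,1,2\}$ be the number of these two targets that equal $j$.

\begin{lemma}\label{l:c}
We have $P=4\sum_{j=1}^N(c_j-1)^2$. If $c_j=2$, then $j\ge2$, $c_{j-1}=0$, and no position with $z=0$ has target $j$.
\end{lemma}

\begin{proof}
For $j\le\alpha$ we have $c_j=1$ by (a), and no entry lies strictly between $\omega_{-j}$ and $\omega_j$. Let $j>\alpha$, and put $a=\omega_j$ and $b=\omega_{-j}$. Then $n_{>a}<n_{<a}$, and $\omega_j$ has $\delta\ge z$. Its target is therefore
$$
t+\tfrac12(n_{<a}-n_{>a}-n_a-1+2t)=2t+N-n_{\ge a}.
$$
In the same way, the target of $\omega_{-j}$ is congruent to $N-n_{\le b}$ modulo $2$. So the two targets are equal exactly when $n-n_{\ge a}-n_{\le b}$ is odd. This is the number of entries strictly between $b$ and $a$, and the formula for $P$ follows.

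Suppose that $c_j=2$, so $j>\alpha$. If one of $\omega_{\pm j}$ were exceptional, the other would fall under (c) with $j=r+1$, and its target would be $j+1$. Hence both fall under (c), each with $j$ of the form $r+2u$. It follows that $j\ge2$, and that $\omega_{\pm(j-1)}$ also have target $j$. Thus $c_{j-1}=0$, and these four entries are all the entries with target $j$. Each of them shares its letter and its value of $t$ with another, so none has $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exact} for odd $n$]
Complete the definition of $W$ as follows. If $c_j=1$, put each of $\omega_{\pm j}$ on the level equal to its target. Otherwise order them arbitrarily. The pair has total excess $0$ in the first case and $4$ in the second. By Lemma \ref{l:c}, the total excess of $W$ is $P$.

Now let $w$ be any arrangement, and let each position with $z=0$ take a nearest end as its home. Define $\psi$ on $[N+1]$ by $\psi(1)=0$ and $\psi(j+1)-\psi(j)=c_j-1$. We claim that every position satisfies
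\begin{equation}\label{e:psi}
E\ge4\big(\psi(\ell)-\psi(e)\big).
\end{equation}

First let $z\ge1$. If $\delta\ge z$, then \eqref{e:E} and integrality give $E/4\ge|d-2Y-e|+2Y\ge|d-e|$. If $\delta<z$, they give $E/4\ge X+Y=d-e$. Since $\ell=\min(d,n+1-d)$ and $e\le N+1$, we have $|d-e|\ge|\ell-e|$. As $\psi$ is $1$-Lipschitz, \eqref{e:psi} follows.

Next let $z=0$, so that $d=\ell$. If $\ell\le e$, then $E/4\ge e+2Y-\ell\ge e-\ell$, and \eqref{e:psi} follows as before. If $\ell>e$, then $\psi(\ell)-\psi(e)=\sum_{j=e}^{\ell-1}(c_j-1)$. By Lemma \ref{l:c}, the first term of this sum is not $+1$, and every term $+1$ is immediately preceded by a term $-1$. So the sum is at most $0$, which completes the proof of \eqref{e:psi}.

For $j\in[N]$, exactly $2j$ positions have level at most $j$, and exactly $2j-1+c_j$ have target at most $j$. Summing \eqref{e:psi} over the positions gives
$$
\sum_iE_i\ge4\sum_{j=1}^N(c_j-1)\big(|\{i:\ell_i>j\}|-|\{i:e_i>j\}|\big)=4\sum_{j=1}^N(c_j-1)^2=P.\qedhere
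$$
\end{proof}

As an example, the multiset $\{0,0,1,1,2,2,3\}$ has $K=34$, $\Lambda=30$ and $P=0$. The construction gives $W=1203021$, which has $8$ monotone triples.

\section{The optimum for every alphabet}\label{s:alphabet}

\subsection{Reduction to a partition problem}

For $-\frac12\le u\le v\le\frac12$, put $\alpha=\min(|u|,|v|)$ and $\beta=\max(|u|,|v|)$, and define
$$
\varphi(u,v)=\tfrac34(v-u)^2+\tfrac12(\beta-\alpha)^2(\beta+2\alpha).
$$
A \emph{partition} is a sequence $\mathbf u=(u_0,\ldots,u_s)$ with $-\frac12=u_0\le\cdots\le u_s=\frac12$. It is \emph{symmetric} if $u_{s-a}=-u_a$ for all $a$. Let
$$
\Phi(\mathbf u)=\frac14+\sum_{a=0}^{s-1}\varphi(u_a,u_{a+1}).
$$
To a multiset we associate the partition given by $u_a=n_{<a}/n-\frac12$.

\begin{proposition}\label{p:reduce}
The minimum of $m(3,w)/\binom n3$ over the arrangements of a multiset is $\Phi(\mathbf u)+O(1/n)$. Consequently, $f(s,3)$ is the minimum of $\Phi$ over all partitions, and $q(s)$ is its minimum over the symmetric partitions.
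\end{proposition}

\begin{proof}
We have $P=O(n)$ and $K=\frac13n^3+n\sum_an_a^2+O(n^2)$. The function $\lambda(\delta_a,\cdot)$ is $2n$-Lipschitz on $[0,\infty)$, so the letter $a$ contributes
$$
\int_0^{n_a}\lambda(\delta_a,z)\,dz+O(nn_a)=\tfrac13y_1^2(3y_2-y_1)+O(nn_a)
$$
to $\Lambda$, where $y_1=\min(n_a,\delta_a)$ and $y_2=\max(n_a,\delta_a)$. Write $[u,v]=[u_a,u_{a+1}]$. Then $n_a=(v-u)n$ and $\delta_a=|u+v|n$, so $y_1=(\beta-\alpha)n$ and $y_2=(\beta+\alpha)n$. The first assertion now follows from Theorem \ref{t:exact}. The formula for $f(s,3)$ follows because $\Phi$ is continuous.

Consider a folded word with parameters $x_1,x_2,\ldots$\,. Its partition tends to the symmetric partition $\mathbf u$ whose positive points below $\frac12$ are the partial sums $x_1,\,x_1+x_2,\ldots$, and every symmetric partition arises in this way. After $O_s(1)$ insertions and deletions, we may assume that all its blocks have even length and that $n_a=n_{s-1-a}$ for all $a$. The optimal word $W$ for this multiset has the same blocks, up to the order within consecutive pairs of positions. So the two words differ by at most $n/2$ transpositions of adjacent entries. A transposition changes $m(3,\cdot)$ by at most $n$, and an insertion or deletion changes it by $O(n^2)$. Hence $h_s(x_1,x_2,\ldots)=\Phi(\mathbf u)$.
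\end{proof}

It remains to show that the minimizer of $\Phi$ is symmetric. We do this by solving the equations for a critical point.

\subsection{Solving the partition problem}

Call a sequence $\frac12\le V_0<\cdots<V_l=1$ with $l\ge1$ a \emph{chain of length $l$} if it satisfies the recurrence \eqref{e:rec} for $1\le i<l$. In terms of the ratios $\rho_i=V_i/V_{i-1}$, the recurrence gives
\begin{equation}\label{e:ratio}
\rho_{i+1}=\frac{3-\rho_i^{-2}}2,\qquad\frac{V_{i+1}-V_i}{V_i-V_{i-1}}=\frac{1+\rho_i^{-1}}2 .
\end{equation}
Put $R(V)=(V_1-V_0)/(1-V_0)$.

\begin{lemma}\label{l:chain}
Let $V$ and $V'$ be chains of lengths $l\le l'$, with $V_0\le V'_0$. Then $R(V')\le R(V)$.
\end{lemma}

\begin{proof}
By \eqref{e:ratio}, $\rho_{i+1}$ is an increasing function of $\rho_i$. If $\rho'_1>\rho_1$, then $\rho'_i>\rho_i$ for all $i\le l$, and so $V'_l>V_l=1$, which is impossible. Hence $\rho_1'\le\rho_1$, and $\rho'_i\le\rho_i$ for all $i\le l$. By \eqref{e:ratio} again,
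$$
\frac1{R(V)}=\sum_{i=1}^l\prod_{j<i}\frac{1+\rho_j^{-1}}2 .
$$
The corresponding sum for $V'$ has at least as many terms, and each of its first $l$ terms is at least as large.
\end{proof}

\begin{lemma}\label{l:sym}
Every minimizer of $\Phi$ is symmetric. Adding $\frac12$ to its nonnegative points gives a sequence $V_0,\ldots,V_p$ satisfying the conditions of Theorem \ref{t:main}.
\end{lemma}

\begin{proof}
The function $\varphi$ is continuously differentiable, and $\varphi(u,v)=\varphi(-v,-u)$. We have $\partial_v\varphi(u,v)=\frac32A(u,v)$ and $\partial_u\varphi(u,v)=-\frac32A(-v,-u)$, where
$$
A(u,v)=\begin{cases}
(v-u)(1+u+v)&\text{if }u+v\ge0,\\
(v-u)-2v(|u|-|v|)&\text{if }u+v\le0.
\end{cases}
$$
Note that $A(u,u)=0$ and that $A(u,v)>0$ for $u<v$.

Let $\mathbf u$ be a minimizer. If $u_{a-1}=u_a<u_{a+1}$, then moving $u_a$ to the right decreases $\Phi$. The mirror situation is excluded in the same way. Hence the points of $\mathbf u$ are distinct, and all partial derivatives of $\Phi$ vanish. For consecutive points $u<v<v'$ with $v\ge0$, this says that
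\begin{equation}\label{e:crit}
(1+2v)(v'-v)=A(u,v).
\end{equation}
If also $u\ge0$, then \eqref{e:crit} is the recurrence \eqref{e:rec} for $\frac12+u$, $\frac12+v$, $\frac12+v'$. The same statements hold for the reflected partition, which is also a minimizer.

After a reflection if necessary, one interval of $\mathbf u$ is $[-\alpha,\beta]$ with $0\le\alpha\le\beta$. Let the points from $\beta$ rightwards be $\beta=b_0<\cdots<b_l=\frac12$. Let the points from $-\alpha$ leftwards be the negatives of $\alpha=a_0<\cdots<a_{l'}=\frac12$. Then $l+l'+1=s$, and $l'\ge1$ because $s\ge2$. The sequence $(\frac12+a_i)$ is a chain, and so is $(\frac12+b_i)$ if $l\ge1$. At the two ends of the central interval, \eqref{e:crit} gives
\begin{align}
(1+2\beta)(b_1-\beta)&=\pi:=(\alpha+\beta)(1+\beta-\alpha)\qquad(\text{if }l\ge1),\label{e:right}\\
(1+2\alpha)(a_1-\alpha)&=\pi':=\alpha+\beta-2\alpha(\beta-\alpha).\label{e:left}
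\end{align}

If $\alpha=\beta$, then $a_1=b_1$, so the two chains coincide. Thus $\mathbf u$ is symmetric and $s$ is odd. Equation \eqref{e:right} reads $2V_0(V_1-V_0)=2V_0-1$, which is the required initial condition.

If $\alpha=0$, then $a_1=\beta$ by \eqref{e:left}. Both $a_0,a_1,\ldots$ and $0,b_0,b_1,\ldots$ then follow the same recurrence from the same two initial values. Thus $\mathbf u$ is symmetric, $s$ is even, and $V_0=\frac12$.

We finish by showing that $0<\alpha<\beta$ is impossible. Note that a chain with $V_0=\frac12+b$ satisfies
$$
\frac{R(V)}2=\frac{(1+2b)(V_1-V_0)}{1-4b^2}.
$$
If $l\ge l'$, then Lemma \ref{l:chain} gives $\pi/(1-4\beta^2)\le\pi'/(1-4\alpha^2)$. This is false, since $\beta>\alpha$ and $\pi-\pi'=(\beta-\alpha)(\beta+3\alpha)>0$. Hence $l'\ge l+1$.

Put $\gamma=a_1$, $\eta=4\alpha\beta/(1+2\alpha)$ and $\Delta=\gamma^2-\beta^2$. By \eqref{e:left},
$$
\gamma-\beta=2\alpha-\eta=\frac{2\alpha(1+2\alpha-2\beta)}{1+2\alpha}>0 .
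$$
So $\beta<\frac12$, which implies that $l\ge1$ and $l'\ge2$. By \eqref{e:crit},
$$
(1+2\gamma)(a_2-\gamma)=(\gamma-\alpha)(1+\gamma+\alpha)=\pi+\Delta-\eta .
$$
The chain $(\frac12+a_i)_{i\ge1}$ has length $l'-1\ge l$ and starts above $\frac12+\beta$. Lemma \ref{l:chain} therefore gives
$$
\frac{\pi+\Delta-\eta}{1-4\beta^2-4\Delta}\le\frac{\pi}{1-4\beta^2},
\qquad\text{that is,}\qquad
\Delta(1-4\beta^2+4\pi)\le\eta(1-4\beta^2).
$$
However,
$$
\Delta>2\beta(\gamma-\beta)=\eta(1+2\alpha-2\beta)>\eta(1-2\beta)\ge0
$$
and $1-4\beta^2+4\pi=1+4\beta+4\alpha(1-\alpha)>1+2\beta$. Multiplying these two inequalities gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
A minimizer of $\Phi$ exists by compactness. By Lemma \ref{l:sym} and Proposition \ref{p:reduce}, $f(s,3)=q(s)$ and a sequence $V$ as in the theorem exists.

The sequence is unique. For even $s$, \eqref{e:ratio} shows that $V_p=V_0\rho_1\cdots\rho_p$ is strictly increasing in $V_1$. For odd $s$, the ratio $\rho_1=1+V_0^{-1}-\frac12V_0^{-2}$ is increasing on $[\frac12,1]$, so $V_p$ is strictly increasing in $V_0$. Hence $\Phi$ has a unique minimizer. The statement on letter frequencies follows from Proposition \ref{p:reduce} and compactness.

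To find the minimum, observe that
$$
\varphi(V_{i-1}-\tfrac12,V_i-\tfrac12)=\tfrac12(V_i-V_{i-1})^2(V_i+2V_{i-1})=\tfrac12V_i(V_i^2-V_{i-1}^2)-V_{i-1}^2(V_i-V_{i-1}).
$$
By \eqref{e:rec}, $\frac12V_i(V_i^2-V_{i-1}^2)=V_i^2(V_{i+1}-V_i)$ for $i<p$, so the sum over $i$ telescopes. The central interval, which is present for odd $s$, contributes $3(V_0-\frac12)^2$. For both parities we get
$$
f(s,3)=\tfrac14+3(V_0-\tfrac12)^2+(1-V_{p-1}^2)-2V_0^2(V_1-V_0).
$$
Substituting $V_0=\frac12$ for even $s$, and $2V_0(V_1-V_0)=2V_0-1$ for odd $s$, gives the stated formulas.
\end{proof}

\section{The rate of convergence to $g(k)$}\label{s:rate}

\subsection{Triples}

\begin{proof}[Proof of Theorem \ref{t:rate} for $k=3$]
We use the change of variable familiar from scalar quantization (see \cite{GN}). Let $\xi(u)=\int_0^u(\frac12+|y|)^{1/2}\,dy$, and let $I=\xi(\frac12)-\xi(-\frac12)=(4-\sqrt2)/3$. Uniformly in $u\le v$,
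$$
\varphi(u,v)=\tfrac32\big(\xi(v)-\xi(u)\big)^2+O\big((v-u)^3\big).
$$
Indeed, both $\varphi(u,v)$ and the main term equal $\frac32(v-u)^2(\frac12+\alpha)+O((v-u)^3)$, where $\alpha=\min(|u|,|v|)$. The partition with equal increments of $\xi$ thus shows that $f(s,3)\le\frac14+\frac{3I^2}{2s}+O(s^{-2})$.

The matching lower bound follows from the Cauchy--Schwarz inequality, once we know that all intervals of the optimal partition have length $O(1/s)$. By \eqref{e:ratio}, the differences $V_i-V_{i-1}$ decrease, and the ratio of consecutive differences is at least $V_{i-1}/V_i$. So each of them is at least half of $V_1-V_0$. Their sum is at most $\frac12$, so all of them are at most $1/p$. For odd $s$, the central interval has length $2V_0(V_1-V_0)\le2/p$. Finally, $\frac32I^2=3-\frac{4\sqrt2}3$.
\end{proof}

\subsection{Longer subwords}

Fix $k\ge4$ and put $r=k-1$. The \emph{inversion graph} of a permutation joins two positions when the earlier one carries the larger value. Let $T(n)$ be the disjoint union of $r$ cliques of nearly equal size on $n$ vertices. Consider the following stability form of Myers' conjecture.

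\begin{quote}
$(\mathrm S_k)$ For every $\epsilon>0$ there are $\epsilon'>0$ and $n_0$ such that the following holds. If a permutation of length $n>n_0$ has density of monotone $k$-subwords at most $r^{-r}+\epsilon'$, then its inversion graph can be made isomorphic to $T(n)$ or to its complement by adding and deleting at most $\epsilon n^2$ edges.
\end{quote}

Together with Myers' construction, $(\mathrm S_k)$ implies that $g(k)=r^{-r}$. The statement $(\mathrm S_4)$ is the stability theorem of Balogh et al.\ \cite[Section 4]{BHL}. Hence the following proposition completes the proof of Theorem \ref{t:rate}. As in \cite{Yuster}, we compare a word with a permutation obtained by breaking its ties, but here all ties are broken in the same direction.

\begin{proposition}\label{p:k}
Let $k\ge4$ and $C_k=k!/(2r^{k-2})$. Then $f(s,k)\le r^{-r}+C_k/s+O(s^{-2})$. If $(\mathrm S_k)$ holds, then $f(s,k)=r^{-r}+(C_k+o(1))/s$.
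\end{proposition}

\begin{proof}
For the upper bound we may assume that $r$ divides $s$, since rounding $s$ down changes the bound by $O(s^{-2})$. Use every letter equally often. Split $\Sigma_s$ into $r$ equal intervals, and concatenate $r$ non-increasing blocks, one for each interval, in increasing order of the intervals. A non-increasing $k$-subword lies in a single block, and these subwords have limiting density $r^{-r}$. A non-decreasing $k$-subword uses at most one distinct letter from each block. Those with $k-1$ distinct letters have limiting density $\binom k2\frac1s\,(r-1)!/r^{r-1}=C_k/s$. Those with fewer distinct letters have limiting density $O(s^{-2})$.

For the lower bound, let $w$ be an optimal word of length $n$, where $n$ is large in terms of $s$. Below, $o(1)$ denotes a quantity that tends to $0$ as $s\to\infty$, uniformly in such $n$. Let $G$ be the graph on $[n]$ in which $i<j$ are adjacent when $w_i\ge w_j$. This is the inversion graph of the permutation obtained from $w$ by ordering equal letters decreasingly. Its cliques and independent sets of size $k$ are monotone subwords of $w$. By the upper bound and $(\mathrm S_k)$, the graph $G$ differs in $o(n^2)$ pairs from a copy of $T(n)$ or of its complement.

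Suppose the latter. The occurrences of a letter form a clique, and the complement of $T(n)$ is $r$-partite, so each letter occurs $o(n)$ times. Hence only $o(n^2)$ pairs of positions carry equal letters. Reversing $w$ complements $G$ on all other pairs. We may therefore assume that $G$ is close to a copy of $T(n)$.

Call the cliques of this copy \emph{parts}, and call a pair \emph{wrong} if the copy and $G$ disagree on it. There is a $\theta=o(1)$ such that all but $o(n)$ positions lie in at most $\theta n$ wrong pairs. Call these positions \emph{typical}.

Let $(A,B)$ be an ordered pair of distinct parts. Suppose that there are typical $i\in A$ and $j\in B$ with $i<j$ and $w_i=w_j$, and choose them with $w_i$ as small as possible. Let $h\in A\setminus\{i\}$ satisfy $w_h\ge w_i$. If $h$ is adjacent to $i$, then $w_h=w_i$ or $h<i$, and in both cases $h$ is adjacent to $j$. So $h$ forms a wrong pair with $i$ or with $j$. It follows that at most $2\theta n+1$ positions of $A$ carry a letter at least $w_i$. Discard these positions for every pair $(A,B)$, and discard all positions that are not typical. There remain $(1-o(1))n$ positions, and any two of them with equal letters lie in the same part.

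By convexity, the remaining positions contain at least $(1-o(1))n^2/(2s)$ pairs $\{i,j\}$ with $w_i=w_j$. Extend such a pair by one position from each of the other $r-1$ parts. Since $i$ and $j$ are typical and there are $o(n^2)$ wrong pairs, $(1-o(1))(n/r)^{r-1}$ of these extensions span no edge other than $ij$. Each such $k$-set is non-decreasing in $w$, is neither a clique nor an independent set, and determines $\{i,j\}$. Adding these sets to the cliques and independent sets of $G$, and letting $n\to\infty$, we get
$$
f(s,k)\ge g(k)+(1-o(1))\frac{k!}{2s\,r^{r-1}}=r^{-r}+\frac{C_k-o(1)}s.\qedhere
$$
\end{proof}

\end{document}
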